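\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ak}{\mathcal{A}_k}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\KL}{KL}

\title{A Short Proof of the Optimal Bounds for\\
Testing Closeness of Structured Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Diakonikolas, Kane and Nikishkin that
$\Theta(\max\{k^{4/5}/\eps^{6/5},k^{1/2}/\eps^2\})$ samples are necessary and
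sufficient to decide whether two unknown univariate distributions are equal or
$\eps$-far in $\Ak$-distance. The proof covers every $k\ge2$ and $0<\eps\le2$.
Our tester thresholds a single statistic of the sorted sample, with no binning
and no $L_2$ testing subroutine. Both terms of its sample complexity come from one
calculus inequality. The $k^{4/5}/\eps^{6/5}$ lower bound comes from one explicit
construction and a short second moment estimate, without Ramsey's theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit closeness testing on the real line: from samples of two unknown
distributions $p$ and $q$, decide whether they coincide or are far apart.
If distance is measured in $L_1$, no finite sample suffices for arbitrary
densities. The $\Ak$-distance, which compares $p$ and $q$ on the best partition
of the line into $k$ intervals, makes the problem solvable. It equals the $L_1$
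distance when $p-q$ changes sign fewer than $k$ times, so an $\Ak$ tester
is also an $L_1$ tester for histograms, piecewise polynomials, and families
that these approximate well.

Diakonikolas, Kane and Nikishkin~\cite{DKN15b} determined the sample complexity
of this problem up to a constant factor. We give a simpler proof of both
directions of their theorem. Beyond elementary probability and the basic
properties of divergences, we use one outside result: the Efron--Stein
inequality, in its Poisson form.

\subsection{Related and Prior Work}

\noindent{\bf Distribution Property Testing}
The study of $L_1$ closeness testing over a finite domain began with~\cite{BFR00},
and tight bounds were found in~\cite{CDVV14}. Under the $\Ak$-distance, testing
against a known distribution was settled in~\cite{DKN15a} and closeness testing
in~\cite{DKN15b}. Later papers consider the dependence on the domain
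size~\cite{DKN17}, higher dimensions~\cite{DKL24}, and general classes of
distinguishers~\cite{BDF26}.

\smallskip
\noindent{\bf Comparison with Prior Work}
The only earlier proof of the optimal upper bound that we know is the original
one, which~\cite{DKN17} invokes for this rate. It combines two testers. The first
is the runs test of Wald and Wolfowitz~\cite{WW40}. The second bins the domain at
random and runs the $L_2$ tester of~\cite{CDVV14} on nested partitions of the
bins. The analysis distinguishes small from large intervals and needs a
structural lemma about a scale-sensitive $L_2$ distance. We dispense with the
second tester, the case distinction and the structural lemma. We keep two ideas
of~\cite{DKN15b}: the quantile transform, and the use of a differential equation
to compute the mean of the runs statistic, which Lemma~\ref{lem:mean} extends to
all scales. The idea of weighting dyadic scales goes back to~\cite{DKN15a}.

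The lower bound of~\cite{DKN15b} uses the hypergraph Ramsey theorem to pass to
testers that see only the order of the samples. It then gives two constructions,
for fewer and for more than $k$ samples, each with its own mutual information
calculation; the second involves counting substrings of random words.
Another proof~\cite{DKN17}, for $\eps$ below a small constant, avoids Ramsey's
theorem by stretching bins at random and hiding the informative bins among noisy
ones. It must then control the information carried by the spacings between samples.
We keep the passage to orderings and the three-part ``mini-bucket''
of~\cite{DKN15b}. We arrange the mini-buckets so that one estimate handles both
regimes, and no spacings or substrings enter it. In place of Ramsey's theorem we
use a version of the order statistics indistinguishable sets of Gravin, Sun and
Tang~\cite{GST23}. This is Lemma~\ref{lem:hide}; the idea is theirs, and we
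include a short proof.

\section{Our Results and Techniques}\label{sec:results}

\subsection{Basic Definitions}
For densities $p,q$ on $[0,1]$, the distance $\|p-q\|_{\Ak}$ is the maximum of
$\sum_i|p(I_i)-q(I_i)|$ over partitions of $[0,1]$ into $k$ intervals $I_i$.
It never exceeds $2$. For continuous $u:[0,1]\to\R$, let $\|u\|_2$ be its
$L_2[0,1]$ norm, and define the seminorm
\[
V_k(u)=\max_{0=t_0\le t_1\le\dots\le t_k=1}\ \sum_{i=1}^k|u(t_i)-u(t_{i-1})|.
\]

A \emph{labeled sample} is a pair $(x,s)$, where the label $s$ is uniform in
$\{\pm1\}$ and the position $x$ is drawn from $p$ if $s=1$ and from $q$ if $s=-1$.
The \emph{label string} of a set of labeled samples lists their labels in
increasing order of position.

A \emph{bias} is a measurable $g:[0,1]\to[-1,1]$ with $\int_0^1g=0$. We write
$G(t)=\int_0^tg$. A bias describes the pair $p=1+g$, $q=1-g$, for which
\begin{equation}\label{eq:bias}
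x\text{ is uniform on }[0,1],\qquad \E[s\mid x]=g(x),\qquad
\|p-q\|_{\Ak}=2V_k(G).
\end{equation}
We write $[n]=\{1,\dots,n\}$. We use the standard inequalities
$2\dtv^2\le\KL\le\chi^2$ between total variation distance, Kullback--Leibler
divergence and $\chi^2$-divergence. Recall that $\chi^2(\nu\|\nu_0)$ is the
variance under $\nu_0$ of the likelihood ratio $d\nu/d\nu_0$.

\subsection{Our Results}
We prove the following theorem of~\cite{DKN15b}.

\begin{theorem}[Main]\label{thm:main}
Let $k\ge2$ be an integer, let $0<\eps\le2$, and put
$m^*=\max\{k^{4/5}/\eps^{6/5},k^{1/2}/\eps^2\}$. There is an algorithm that takes
$O(m^*)$ samples from two arbitrary unknown densities $p,q$ on $[0,1]$, runs in time
nearly linear in its sample size, and distinguishes $p=q$ from
$\|p-q\|_{\Ak}\ge\eps$ with probability at least $2/3$. Every algorithm with this
guarantee, efficient or not, needs $\Omega(m^*)$ samples.
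\end{theorem}

The upper bound carries over to distributions on $[n]$: replace each sample $i$
by a uniform point of $((i-1)/n,i/n]$. The hard instances for the lower bound are
constant on the pieces of a uniform grid, so they can be read as distributions on a
large finite domain.

\subsection{Our Techniques}
The runs test adds up the products of adjacent labels. We add up the products of
all pairs of labels, discounted geometrically by the number of samples between
them. The mean of this statistic controls $\|f_\lambda\|_2$, where $f_\lambda$ is
an exponential smoothing of the bias over a length $1/\lambda$ set by the
discount. The geometric weights also give a one-step recurrence, and squaring it
bounds the variance of the statistic in terms of its own mean.

It remains to bound $V_k(G)$ by the norms $\|f_\lambda\|_2$. With $m$ samples,
we let $\lambda$ double from $k$ to $m$ and write $G$ as a telescoping sum.
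One inequality, used with exponents $1$, $2$ and $3$, bounds the first, the
intermediate and the last terms. The last term accounts for $k^{4/5}/\eps^{6/5}$
and the others for $k^{1/2}/\eps^2$.

For the lower bound, a random increasing change of variable hides everything
except the label string. We then use a bias made of $\Theta(k)$ symmetric
mini-buckets, each of which affects the label string only if it gets three
samples. Cut the domain into $m$ equal cells. In a given cell this happens with
probability $O((k/m)(m\eps/k)^3)$. The divergence from a uniform string turns out
to be at most a constant times $m$ times the square of this quantity, that is,
$O(m^5\eps^6/k^4)$.

\section{Algorithm for $\Ak$ Closeness Testing}\label{sec:alg}

Fix an integer $m$. For a label string $s_1\dots s_N$ and $1\le\lambda\le m$, define
\[
Z_\lambda=\sum_{1\le h<i\le N}\Big(1-\frac\lambda m\Big)^{i-h-1}s_hs_i,
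\qquad
T_\lambda=\frac{\sqrt\lambda}{m}\,Z_\lambda ,
\]
where $0^0=1$. Thus $Z_m$ is the runs statistic used in~\cite{DKN15b}.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Algorithm} Discounted-Runs-$\Ak(p,q,\eps)$\\
Input: samples from densities $p,q$ on $[0,1]$, and parameters $k$ and $\eps$.\\
Output: ``YES'' (equal) or ``NO'' (far).
\begin{enumerate}
\item Set $m=\lceil Cm^*\rceil$, where $C$ is a large absolute constant, and pick
$N\sim\Poi(m)$. If $N>10m$, stop and return ``YES''.
\item Draw $N$ labeled samples and sort them to get their label string.
\item Let $\lambda_j=\min\{2^jk,m\}$, and let $J\ge0$ be the first index with
$\lambda_J=m$. Let $w_j=(j+1)^{-2}$ for $0\le j<J$, and let $w_J=1$.
\item Compute $T=\sum_{j=0}^Jw_jT_{\lambda_j}$. Return ``NO'' if $T\ge30$, and
``YES'' otherwise.
\end{enumerate}
}}
\medskip

\begin{theorem}\label{thm:upper}
Discounted-Runs-$\Ak$ uses at most $10m$ samples and $O(m\log m)$ comparisons and
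arithmetic operations. It distinguishes $p=q$ from $\|p-q\|_{\Ak}\ge\eps$ with
probability at least $4/5$.
\end{theorem}

By Markov's inequality the algorithm stops in Step~1 with probability at most
$1/10$. We analyze it without this cutoff and show that it then errs with
probability at most $1/10$.

We may assume that $p=1+g$ and $q=1-g$ for a bias $g$. Indeed, let $\Phi$ be the
distribution function of $(p+q)/2$, and replace each position $x$ by $\Phi(x)$.
The new positions are uniform, and almost surely the label string is unchanged.
Put $g(u)=\E[s\mid\Phi(x)=u]$. The events
$\{x\le t\}\subseteq\{\Phi(x)\le\Phi(t)\}$ have equal probability, so
$2G(\Phi(t))=p([0,t])-q([0,t])$. Since $\Phi$ is nondecreasing and onto $[0,1]$,
the $\Ak$-distance is unchanged as well.

\subsection{The Mean and Variance at One Scale}
Let $f_\lambda(x)=\int_0^xe^{-\lambda(x-y)}g(y)\,dy$. This function is Lipschitz,
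vanishes at $0$, and satisfies $|f_\lambda|\le1/\lambda$. Almost everywhere,
\begin{equation}\label{eq:ode}
f_\lambda'=g-\lambda f_\lambda,\qquad\text{and hence}\qquad|f_\lambda'|\le2 .
\end{equation}
In this subsection we write $\theta=\lambda/m$ and $\rho=1-\theta$.

\begin{lemma}\label{lem:mean}
We have $\E[T_\lambda]\ge m\lambda^{3/2}\|f_\lambda\|_2^2$. If $g=0$, then
$\E[T_\lambda]=0$.
\end{lemma}
\begin{proof}
Condition on $N$, and on two given samples having positions $y<x$. The product of
their labels has mean $g(x)g(y)$. Each other sample independently falls between
them with probability $x-y$, and then multiplies their weight by $\rho$. So their
expected weight is $(1-\theta(x-y))^{N-2}$. There are $N(N-1)$ ordered pairs of
samples, and $\E[N(N-1)z^{N-2}]=m^2e^{-m(1-z)}$. Therefore
\[
\E[Z_\lambda]=m^2\int_0^1\!\!\int_0^xg(x)g(y)e^{-\lambda(x-y)}\,dy\,dx
=m^2\int_0^1gf_\lambda
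=m^2\Big(\lambda\|f_\lambda\|_2^2+\frac{f_\lambda(1)^2}{2}\Big),
\]
where the last step substitutes $g=\lambda f_\lambda+f_\lambda'$.
\end{proof}

For the variance we use the Poisson form of the Efron--Stein inequality. This is
the Poincar\'e inequality~\cite[Theorem~18.7]{LP17}, rewritten with the Mecke
equation~\cite[Theorem~4.1]{LP17}.

\begin{fact}\label{fact:es}
Let $S$ be the collection formed by a Poisson number of independent, identically
distributed points. If $\E[F(S)^2]<\infty$, then
$\Var[F(S)]\le\E\sum_{z\in S}\big(F(S)-F(S\setminus\{z\})\big)^2$.
\end{fact}

\begin{lemma}\label{lem:var}
We have $\Var[T_\lambda]\le10+20\,\E[T_\lambda]$.
\end{lemma}
\begin{proof}
Let $L_i=\sum_{h<i}\rho^{i-h-1}s_h$ and $R_i=\sum_{h>i}\rho^{h-i-1}s_h$. Then
$|L_i|\le1/\theta$, and
\begin{equation}\label{eq:rec}
L_1=0,\qquad L_{i+1}=\rho L_i+s_i,\qquad Z_\lambda=\sum_{i=1}^Ns_iL_i .
\end{equation}
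Squaring the recurrence and summing over $i\in[N]$ gives
\[
L_{N+1}^2+(1-\rho^2)\sum_{i=1}^NL_i^2=N+2\rho Z_\lambda .
\]
As $1-\rho^2\ge\theta$, we get $\sum_{i=1}^NL_i^2\le(N+2\rho Z_\lambda)/\theta$.
By symmetry the same bound holds for $\sum_{i=1}^NR_i^2$.

Now delete the $i$-th sample. The pairs containing it contributed $s_i(L_i+R_i)$.
The pairs straddling it contributed $\rho L_iR_i$ and now contribute $L_iR_i$.
No other pair is affected. So the squared change in $Z_\lambda$ is
\[
\big(s_i(L_i+R_i)-\theta L_iR_i\big)^2\le(|L_i|+2|R_i|)^2\le5(L_i^2+R_i^2).
\]
Since $|Z_\lambda|\le N^2$, Fact~\ref{fact:es} applies and gives
$\Var[Z_\lambda]\le10(m+2\rho\,\E[Z_\lambda])/\theta$. Multiplying by
$\lambda/m^2$ yields $\Var[T_\lambda]\le10+20\rho\,\E[T_\lambda]/\sqrt\lambda$.
This suffices because $\rho\le1\le\lambda$ and $\E[T_\lambda]\ge0$.
\end{proof}

\subsection{Combining the Scales}
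The $\Ak$-distance enters the analysis through one elementary interpolation
inequality.

\begin{lemma}\label{lem:interp}
For Lipschitz $u:[0,1]\to\R$ and $r\in\{1,2,3\}$,
\[
V_k(u)^r\le r(2k)^{r-1}\int_0^1|u|^{r-1}|u'| .
\]
\end{lemma}
\begin{proof}
Fix $t_0\le\dots\le t_k$ and let $\Delta_i=|u(t_i)-u(t_{i-1})|$. Among intervals of
length $\Delta_i$, the integral of $r|y|^{r-1}$ is smallest on the one centered at
$0$, where it equals $2^{1-r}\Delta_i^r$. Substituting $y=u(t)$ gives
$2^{1-r}\Delta_i^r\le r\int_{t_{i-1}}^{t_i}|u|^{r-1}|u'|$. Sum over $i$ and use
$(\sum_i\Delta_i)^r\le k^{r-1}\sum_i\Delta_i^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
There are $O(\log m)$ scales, and \eqref{eq:rec} evaluates each in linear time.
This gives the running time. Let $\mu=\E[T]$. Since $\sum_jw_j\le3$,
the Cauchy--Schwarz inequality and Lemma~\ref{lem:var} give
\begin{equation}\label{eq:varT}
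\Var[T]\le3\sum_jw_j\Var[T_{\lambda_j}]\le90+60\mu .
\end{equation}

For completeness, let $p=q$. Then $\mu=0$, and Chebyshev's inequality gives
$\Pr[T\ge30]\le1/10$.

For soundness, let $\|p-q\|_{\Ak}\ge\eps$, so that $V_k(G)\ge\eps/2$. Write
$h_j=f_{\lambda_j}$. By Lemma~\ref{lem:mean} every term of $T$ has nonnegative
mean, and so
\begin{equation}\label{eq:norms}
\|h_j\|_2^2\le\frac{\mu}{w_j\,m\,\lambda_j^{3/2}}\qquad(0\le j\le J).
\end{equation}
We apply Lemma~\ref{lem:interp} to each term of
\[
G=(G-h_0)+\sum_{j=0}^{J-1}(h_j-h_{j+1})+h_J ,
\]
computing derivatives from \eqref{eq:ode}.

\emph{The first term $(r=1)$.} Here $(G-h_0)'=\lambda_0h_0$. As $w_0=1$ and
$\lambda_0\le k$,
\[
V_k(G-h_0)\le\lambda_0\|h_0\|_2\le\big(\mu\sqrt k/m\big)^{1/2}.
\]

\emph{The intermediate terms $(r=2)$.} For $j<J$ we have
$\lambda_j=2^jk\le\lambda_{j+1}\le2\lambda_j$. By \eqref{eq:norms}, both $h_j$ and
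$h_{j+1}$ have norm at most $b=(j+2)(\mu/m)^{1/2}\lambda_j^{-3/4}$. So
$u=h_j-h_{j+1}$ has norm at most $2b$, and
$u'=\lambda_{j+1}h_{j+1}-\lambda_jh_j$ has norm at most $3\lambda_jb$. Hence
\[
V_k(u)^2\le4k\|u\|_2\|u'\|_2\le24k\lambda_jb^2
=24(j+2)^2\,2^{-j/2}\cdot\mu\sqrt k/m .
\]

\emph{The last term $(r=3)$.} Since $|h_J'|\le2$, $w_J=1$ and $\lambda_J=m$,
\[
V_k(h_J)^3\le24k^2\|h_J\|_2^2\le24\mu k^2/m^{5/2}.
\]

The series $\sum_j(j+2)2^{-j/4}$ converges. Adding the three bounds, we find an
absolute constant $C_0$ such that
\[
\frac\eps2\le C_0\Big(\frac{\mu\sqrt k}{m}\Big)^{1/2}
+\Big(\frac{24\mu k^2}{m^{5/2}}\Big)^{1/3}
\le\eps\left(C_0\Big(\frac\mu C\Big)^{1/2}
+\Big(\frac{24\mu}{C^{5/2}}\Big)^{1/3}\right).
\]
For $C$ large enough this forces $\mu\ge3000$. By \eqref{eq:varT} and Chebyshev's
inequality, $\Pr[T<30]\le(90+60\mu)/(\mu-30)^2\le1/10$.
\end{proof}

\section{Lower Bound for $\Ak$ Closeness Testing}\label{sec:lb}

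Suppose that some tester succeeds with probability $2/3$ using at most $t\ge1$
samples. Choose integer powers of two $m$ and $\alpha$ with
\[
100t\le m<200t,\qquad \eps/2\le\alpha<\eps .
\]
Note that $\alpha\le1$. By Chebyshev's inequality, $m$ labeled samples contain at
least $t$ of each label, except with probability less than $1/24$. So we can run
the tester on them, and its acceptance probabilities on equal pairs and on
$\eps$-far pairs differ by at least $1/3-2/24=1/4$. Consequently:
\begin{quote}
$(\star)$ Take any random pair with $p=q$ and any random pair with
$\|p-q\|_{\Ak}\ge\eps$. The two resulting laws of $m$ labeled samples are at total
variation distance at least $1/4$.
\end{quote}
We first show that the label string alone must account for this distance. We then
construct a far pair whose label string is nearly uniform unless $m$ is large.

\subsection{Reduction to Label Strings}
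The following random map, adapted from~\cite{GST23}, conceals which points it was
applied to.

\begin{lemma}\label{lem:hide}
For all integers $n\ge1$ and $0\le d\le n$, and every $\eta\in(0,1)$, there are an
integer $R$ and a random strictly increasing map $\phi:[n]\to[R]$ with the following
property. The laws of $(\phi(a_1),\dots,\phi(a_d))$ for any two choices of
$a_1<\dots<a_d$ are within total variation distance $\eta$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$ take the identity. For $d\ge1$, let
$\psi:[n]\to[H]$ be a map for $d-1$ and $\eta/2$, and let $L\ge4dn/\eta$ be an
integer. Given $\psi$, choose independently $D_0$ uniform in $[L^{H+1}]$ and, for
each $a\in[n]$, $D_a$ uniform in $[L^{\psi(a)}]$. Put $\phi(a)=D_0+D_1+\dots+D_a$.

Fix $a_1<\dots<a_d$. It is enough to consider the vector of increments
\[
\big(\phi(a_1),\ \phi(a_2)-\phi(a_1),\ \dots,\ \phi(a_d)-\phi(a_{d-1})\big).
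\]
Let $W=(D_0,D_{a_2},\dots,D_{a_d})$, and condition on $\psi$ and on all the $D_a$
that do not appear in $W$. The vector of increments is then a fixed translate of
$W$. Because $\psi$ is strictly increasing and at most $H$, each coordinate is
shifted by at most $n/L$ times the size of its range. The coordinates are
independent and uniform, so the translation changes the law of $W$ by at most
$dn/L\le\eta/4$. Finally, $W$ is generated from $(\psi(a_2),\dots,\psi(a_d))$ by a
random rule that does not depend on the $a_i$. Its laws for two choices of the
$a_i$ are therefore within $\eta/2$. The triangle inequality finishes the proof.
\end{proof}

Let $U$ denote the uniform distribution on sign strings of the appropriate length.

\begin{proposition}\label{prop:order}
Let $g$ be a random bias, drawn from a finite set of step functions with dyadic
rational breakpoints, each with $2V_k(G)\ge\eps$. Let $\nu$ be the law of the label
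string of $m$ labeled samples from the pair $1\pm g$. Then $(\star)$ implies
$\dtv(\nu,U)\ge1/4$.
\end{proposition}
\begin{proof}
Let $n\ge m$ be a power of two so large that $g$ is always constant on each of
the $n$ equal pieces of $[0,1]$. Take $\phi$ from Lemma~\ref{lem:hide} with $d=m$,
independent of $g$. Form a new pair of densities by moving the $a$-th piece, with
its mass, affinely onto the $\phi(a)$-th of $R$ equal pieces of $[0,1]$. This map
is increasing, so the new pair is still $\eps$-far. To sample from it, take a
labeled sample from the old pair, find its piece $a$, and replace its position by
a fresh uniform point of piece $\phi(a)$.

Condition on $g$ and on the $m$ old samples. Except with probability $m^2/n$, they
occupy distinct pieces $a_1<\dots<a_m$. In that case the label string is
unchanged, and the law of $(\phi(a_1),\dots,\phi(a_m))$ is within $\eta$ of that
of $(\phi(1),\dots,\phi(m))$. So, up to total variation distance $\eta+m^2/n$, the
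sorted new sample consists of a string with law $\nu$ and independent positions,
uniform in the pieces $\phi(1),\dots,\phi(m)$.

The same construction applied to the zero bias gives a random pair with $p=q$. Its
sorted sample has the same description, with $U$ in place of $\nu$. Sorting loses no
information, since the samples are exchangeable. Thus $(\star)$ gives
$1/4\le\dtv(\nu,U)+2\eta+2m^2/n$. Let $\eta\to0$ and $n\to\infty$.
\end{proof}

\subsection{The Hard Instance}
For $k\ge3$, let $K$ be the largest power of two with $2K+1\le k$, so that
$K\ge k/6$. Following~\cite{DKN15b}, a \emph{mini-bucket} is an interval of length
$\alpha/K$ on which $g$ is $-1$ on the middle half and $+1$ on the two outer
quarters.

\begin{obs}\label{obs:two}
Given that a mini-bucket receives exactly $\ell\le2$ samples, their label string
is uniform.
\end{obs}
\begin{proof}
Before sorting, the labels are independent fair signs, because $g$ has mean zero on
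the mini-bucket. This settles $\ell\le1$, and for $\ell=2$ it shows that $++$ and
$--$ each have probability $1/4$. Reflecting the mini-bucket shows that $+-$ and
$-+$ are equally likely.
\end{proof}

Assume that $\delta=m\alpha/K$ is at most $1$, and define the integers
\[
B=\max\{1,m/K\},\qquad M=\max\{1,K/m\},\qquad\text{so that}\quad M/B=K/m .
\]
Cut $[0,1]$ into $m$ equal \emph{cells}, and group them into \emph{blocks} of $B$
consecutive cells. Independently in each block, declare one uniformly random cell
\emph{active}. Place $M$ mini-buckets side by side at the left end of each active
cell, and set $g=0$ elsewhere. The mini-buckets fit, since they fill a fraction
$M\delta=\max\{\delta,\alpha\}\le1$ of the cell.

There are exactly $mM/B=K$ mini-buckets. Cutting at the ends of their middle halves
gives $2K+1\le k$ intervals, on none of which $g$ changes sign. Hence
$2V_k(G)=2\int|g|=2\alpha\ge\eps$, and Proposition~\ref{prop:order} applies to $g$.

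\begin{proposition}\label{prop:kl}
For this random bias, the law $\nu$ of the label string satisfies
$\KL(\nu\|U)\le e^7m^5\alpha^6/K^4$.
\end{proposition}
\begin{proof}
Let $N_c$ be the number of samples in cell $c$. Positions are uniform whatever $g$
is, so these counts are independent of $g$. Condition on all of them. Given $g$,
the cells produce independent strings, and inactive cells produce uniform ones.

Suppose that $c$ is active. The probability $\beta_c$ that one of its mini-buckets
receives three or more samples satisfies
\[
\beta_c\le M\binom{N_c}{3}\delta^3\le M\delta^32^{N_c}.
\]
Given the numbers of samples in each mini-bucket and in the rest of the cell,
these parts produce independent strings. By Observation~\ref{obs:two}, the string
of $c$ therefore has law $\nu_c=(1-\beta_c)U+\beta_c\nu_c'$ for some distribution
$\nu_c'$. Any distribution on $2^{N_c}$ points has $\chi^2$-divergence at most
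$2^{N_c}$ from uniform. Thus
\[
\chi^2(\nu_c\|U)=\beta_c^2\,\chi^2(\nu_c'\|U)\le M^2\delta^68^{N_c}.
\]

The likelihood ratio of the string of a block is the average of the ratios
$d\nu_c/dU$ over its $B$ cells. These ratios are independent under $U$. So the block
has $\chi^2$-divergence $B^{-2}\sum_c\chi^2(\nu_c\|U)$, summed over its cells, and
this also bounds its $\KL$-divergence. The blocks are independent, so their
$\KL$-divergences add. Finally, average over the counts, using the convexity of
$\KL$ and $\E[8^{N_c}]=(1+7/m)^m\le e^7$:
\[
\KL(\nu\|U)\le e^7m\,(M/B)^2\delta^6=e^7m^5\alpha^6/K^4. \qedhere
\]
\end{proof}

The next theorem completes the proof of Theorem~\ref{thm:main}, since
$t=\Theta(m)$ and $\eps=\Theta(\alpha)$.

\begin{theorem}
If $(\star)$ holds, then
$m=\Omega(\max\{k^{4/5}/\alpha^{6/5},k^{1/2}/\alpha^2\})$.
\end{theorem}
\begin{proof}
The second term follows from Paninski's argument~\cite{Pan08}, which we recall.
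Cut $[0,1]$ into $n=\lfloor k/2\rfloor$ equal intervals and pick
$\sigma\in\{\pm1\}^n$ uniformly. Let $g_\sigma$ be $\sigma_i\alpha$ on the left half
of the $i$-th interval and $-\sigma_i\alpha$ on its right half. The pair
$1\pm g_\sigma$ has $\Ak$-distance $2\alpha\ge\eps$. Relative to the zero bias, one
labeled sample has likelihood ratio $1+sg_\sigma(x)$. So, with $\sigma'$ an
independent copy of $\sigma$, the law of $m$ labeled samples satisfies
\[
1+\chi^2=\E\Big[\Big(1+\frac{\alpha^2}{n}\sum_{i=1}^n\sigma_i\sigma_i'\Big)^m\Big]
\le\cosh^n\Big(\frac{m\alpha^2}{n}\Big)\le\exp\Big(\frac{m^2\alpha^4}{2n}\Big).
\]
By $(\star)$ we have $\chi^2\ge1/8$, and so $m\alpha^2=\Omega(\sqrt k)$.

It remains to show that $m^5\alpha^6=\Omega(k^4)$. For $k=2$ this follows from
$m^5\alpha^6\ge(m\alpha^2)^5$. Let $k\ge3$. If $m\alpha>K$, then
$m^5\alpha^6=(m\alpha)^4\cdot m\alpha^2=\Omega(k^4)$. Otherwise $\delta\le1$, and
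Propositions~\ref{prop:order} and~\ref{prop:kl} give
\[
\frac18\le2\dtv(\nu,U)^2\le\KL(\nu\|U)\le\frac{e^7m^5\alpha^6}{K^4}. \qedhere
\]
\end{proof}

\begin{thebibliography}{DKN15b}

\bibitem[BDF26]{BDF26}
M.~Bun, R.~Desai, and R.~Ferreira Pinto Jr.
Testing distributions against bounded distinguishers.
arXiv:2607.15645, 2026.

\bibitem[BFR$^+$00]{BFR00}
T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White.
Testing that distributions are close. In \emph{FOCS}, 2000.

\bibitem[CDVV14]{CDVV14}
S.~Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant.
Optimal algorithms for testing closeness of discrete distributions.
In \emph{SODA}, 2014.

\bibitem[DKL24]{DKL24}
I.~Diakonikolas, D.~M. Kane, and S.~Liu.
Testing closeness of multivariate distributions via Ramsey theory.
In \emph{STOC}, 2024. arXiv:2311.13154.

\bibitem[DKN15a]{DKN15a}
I.~Diakonikolas, D.~M. Kane, and V.~Nikishkin.
Testing identity of structured distributions.
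In \emph{SODA}, 2015. arXiv:1410.2266.

\bibitem[DKN15b]{DKN15b}
I.~Diakonikolas, D.~M. Kane, and V.~Nikishkin.
Optimal algorithms and lower bounds for testing closeness of structured
distributions. In \emph{FOCS}, 2015. arXiv:1508.05538.

\bibitem[DKN17]{DKN17}
I.~Diakonikolas, D.~M. Kane, and V.~Nikishkin.
Near-optimal closeness testing of discrete histogram distributions.
In \emph{ICALP}, 2017. arXiv:1703.01913.

\bibitem[GST23]{GST23}
N.~Gravin, E.~Sun, and Z.~G. Tang.
Online ordinal problems: Optimality of comparison-based algorithms and their
cardinal complexity. In \emph{FOCS}, 2023. arXiv:2204.01418.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[Pan08]{Pan08}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
\emph{IEEE Transactions on Information Theory}, 54(10):4750--4755, 2008.

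\bibitem[WW40]{WW40}
A.~Wald and J.~Wolfowitz.
On a test whether two samples are from the same population.
\emph{Annals of Mathematical Statistics}, 11(2):147--162, 1940.

\end{thebibliography}

\end{document}
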